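\documentclass{amsproc}

\usepackage{amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\IH}{\mathscr H}
\newcommand{\tN}{\widetilde N}
\newcommand{\tDelta}{\widetilde\Delta}
\newcommand{\bN}{\mathbf N}
\newcommand{\gC}{\mathfrak C}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gd}{\mathfrak d}
\newcommand{\tc}{\mathtt c}
\newcommand{\rc}{\mathring{\mathtt c}}
\newcommand{\tv}{\mathtt v}
\newcommand{\ov}{\overline}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Hom}{Hom}
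\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\id}{id}

\title[Invariance of blown-up intersection cohomology]{A short proof of the topological invariance of blown-up intersection cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chataur, Saralegi-Aranguren and Tanr\'e proved that the blown-up intersection cohomology of a CS set without codimension one strata is a topological invariant, together with its cup product, for Goresky--MacPherson perversities and any commutative ring.

We prove this again, starting from the definitions, by means of two observations. First, blown-up cochains are linear forms on the tensor product of the ordinary filtered chains with a Koszul complex, so that classical chain operators act on them unchanged. Second, two stratifications can be compared along their union, by Alexander duality, and no third stratification is needed.

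The same tools give the comparison with tame intersection cohomology, for general perversities.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Intersection homology is built from a stratification, but for the perversities of M.~Goresky and R.~MacPherson it does not depend on it. They proved this with sheaves \cite{GM}, and H.~King proved it with singular chains \cite{Ki}. The blown-up intersection cohomology $\IH^*_{\ov p}(X;R)$ of D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e is a companion theory, which has a cup product over any commutative ring. Their paper \cite{CST} culminates in its topological invariance. If $X$ is a separable paracompact CS set with no codimension one strata, $X^*$ is its intrinsic stratification and $\ov p$ is a GM-perversity, then the identity $\nu\colon X\to X^*$ induces an isomorphism
$$\nu^*\colon \IH^*_{\ov p}(X^*;R)\xrightarrow{\ \cong\ }\IH^*_{\ov p}(X;R).$$
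Homeomorphic CS sets of this kind thus have isomorphic cohomologies, compatibly with cup products. The known proofs have two layers.
\begin{enumerate}
\item[(1)] The \emph{formal properties}: small simplices, Mayer--Vietoris, homotopy invariance and the cone formula. They fill Sections 9 to 12 of \cite{CST}, where a subdivision and three homotopies are constructed on the cells of blown-up simplices.
\item[(2)] The \emph{comparison of two stratifications}. In \cite[Section 14]{CST} it follows King, and analyses how the conical charts of $X$ sit in those of $X^*$.
\end{enumerate}
Later work offers alternatives to the second layer. One can identify the sheaf of blown-up cochains with Deligne's sheaf \cite{CSTD} and apply one of G.~Friedman's two short proofs \cite{F2}, which rely on Deligne's axioms and on constructibility theorems. One can also factor $\nu$ into simple refinements \cite{Sa}. These routes take the first layer from \cite{CST}, and they pass through $X^*$. Our goal is to simplify both layers.

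\medskip
The first part deals with the formal properties. Its starting point, Theorem~\ref{thm:koszul}, says that the blow-up amounts to tensoring the usual complex of regular filtered chains with an exterior algebra $K$. A classical operator $f$ then acts on blown-up cochains through $f\otimes\id_K$, and the perversity conditions are checked by counting vertices. No operator has to be constructed on a blown-up simplex in that part. Homotopy invariance comes from the usual prism operator, the theorem of small simplices (Theorem~\ref{thm:small}) from the classical one, and the cone formula (Theorem~\ref{thm:cone}) from the usual cone operator and the contraction of $K$.

\medskip
The second part proves the invariance, Theorem~\ref{thm:main}. Given two stratifications $X$ and $X'$ of one space, the two sheaves of cochains coincide on the common regular part. The complement of that part is a finite union of manifolds, which are open subsets of strata of $X$ or of $X'$. They may be wildly placed with respect to the other stratification, but Alexander duality only sees their dimension. It shows that the identity extends uniquely across each of them, and uniqueness then gives the inverse, the multiplicativity and the equality with $\nu^*$. Separability is not needed. We finish with Theorem~\ref{thm:tame}, which recovers the other global result of \cite{CST}, the comparison with tame intersection cohomology.

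\medskip
No result of \cite{CST} is assumed. The proof of invariance uses textbook sheaf theory and algebraic topology. King's theorem that $X^*$ is a CS set serves only to make sense of the assertion about $X^*$.

Several ingredients are borrowed. The definitions, the amalgamation map of Lemma~\ref{lem:nu} and the action of discontinuous functions come from \cite{CST}. The sheaf of Section~\ref{sec:sheaf}, and the use of that action to prove its softness, come from \cite{CSTD}. Theorem~\ref{thm:small} has predecessors for intersection chains \cite{FM,F1}. Extending morphisms by a vanishing of $\Hom$ groups is standard \cite[1.4]{BBD}, \cite[V.9]{Bo}. The degree count in Lemma~\ref{lem:depth} is the one behind the cosupport axiom of \cite{GM}; Friedman's second proof \cite{F2} carries it out for a point, and Habegger and Saper \cite{HS} develop a stratification-free approach on CS sets in a related spirit. We have not met elsewhere the Koszul presentation, nor the comparison along the union of two filtrations.

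\medskip
Throughout, $R$ is a commutative ring with unit. Cochains take values in $R$, which we often omit from the notation, and chains are integral unless stated otherwise. We write $\tc$ for the closed cone, $\rc L=L\times[0,1[\,/L\times\{0\}$ for the open cone, and $\tv$ for the apex.

\part{The blown-up complex as a Koszul complex}

This part establishes the formal properties of blown-up cochains, for arbitrary perversities.

\section{Reminders and notation.}\label{sec:reminders}

We collect here the definitions of \cite{CST} that enter the statements.

A \emph{filtered space} of formal dimension $n$ is a Hausdorff space $X$ with closed subsets $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_{n-1}\subsetneq X_n=X$. We say that the points of $X^{(i)}=X_i\setminus X_{i-1}$ have \emph{weight} $i$ and \emph{codimension} $n-i$. The components of $X^{(i)}$ are the \emph{strata}; they are \emph{regular} if $i=n$ and \emph{singular} otherwise. A \emph{perversity} $\ov p$ assigns an element of $\Z\cup\{\pm\infty\}$ to each singular stratum, and $(X,\ov p)$ is then a \emph{perverse space}. Open subsets inherit weights and perversity. A \emph{GM-perversity} is a function of the codimension with $\ov p(0)=\ov p(1)=\ov p(2)=0$ and $\ov p(k)\le\ov p(k+1)\le\ov p(k)+1$.

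\begin{definition}
A filtered space $X$ is a \emph{CS set} if each $X^{(s)}$ is empty or a topological $s$-manifold and if, for $s<n$, each point of $X^{(s)}$ has an open neighborhood which is a \emph{chart} $\R^s\times\rc L$. Here the \emph{link} $L$ is a compact filtered space of formal dimension $n-s-1$, the set $\R^s\times\{\tv\}$ has weight $s$, and for $r>0$ the weight of $(u,[y,r])$ is $s+1$ plus that of $y$.
\end{definition}

The regular part of a CS set is dense. The subsets $B\times\rc_\epsilon L$ of a chart, with $B$ an open ball and $\rc_\epsilon L=\{r<\epsilon\}$, are again charts, and they contain a neighborhood basis of each point of $\R^s\times\{\tv\}$. A CS set is locally metrizable, by descending induction on $s$: the compact space $L$ embeds in $X\setminus X_s$, so it is metrizable, and so is $\rc L$. A paracompact CS set is therefore metrizable, and all its open subsets are paracompact.

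\begin{definition}
A singular simplex $\sigma\colon\Delta\to X$ is \emph{filtered} if the ordered simplex $\Delta$ is a join $\Delta_0*\dots*\Delta_n$ of consecutive, possibly empty, faces with $\sigma^{-1}(X_i)=\Delta_0*\dots*\Delta_i$. It is \emph{regular} if $\Delta_n\neq\emptyset$. We denote by $(\gC_*(X),\gd)$ the complex of filtered chains modulo the non-regular simplices.
\end{definition}

A filtered simplex meets exactly one stratum of weight $i$ if $\Delta_i\ne\emptyset$, and none otherwise. The \emph{blow-up} of a regular simplex and its cellular chains are
$$\tDelta=\tc\Delta_0\times\dots\times\tc\Delta_{n-1}\times\Delta_n,\quad
\tN_*(\Delta)=N_*(\tc\Delta_0)\otimes\dots\otimes N_*(\tc\Delta_{n-1})\otimes N_*(\Delta_n),$$
where $N_*$ denotes simplicial chains and the apex of a cone is its last vertex. A cell is a product $x=x_0\times\dots\times x_n$, in which $x_n=F_n$ is a non-empty face of $\Delta_n$. For $i<n$, either $x_i=\tc F_i$ for a possibly empty face $F_i$ of $\Delta_i$, or $x_i=F_i$ for a non-empty one. In the second case we call $x$ \emph{flat at $i$}. We call $x$ \emph{forbidden} if it is flat at some $i$ and
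\begin{equation}\label{eq:forbidden}
\dim x_{i+1}+\dots+\dim x_n>\ov p(S),
\end{equation}
where $S$ is the stratum of weight $i$ met by $\sigma$.

\begin{definition}
A \emph{blown-up cochain} is a family of linear forms $\omega_\sigma\colon\tN_*(\Delta)\to R$, indexed by the regular simplices and compatible with restriction to regular faces. It is \emph{$\ov p$-allowable} if it vanishes on forbidden cells. The cochains $\omega$ such that $\omega$ and $\delta\omega$ are $\ov p$-allowable form a complex $\tN^*_{\ov p}(X;R)$, whose cohomology is $\IH^*_{\ov p}(X;R)$.
\end{definition}

Here $\delta\omega=\pm\,\omega\partial$, with a sign that depends only on the degree and plays no role below.

The \emph{cup product} is dual to the tensor product of the Alexander--Whitney diagonals. If $x$ is flat at $i$, its diagonal is a sum of terms $\pm y\otimes z$, with $y$ and $z$ flat at $i$ and $\dim y_j+\dim z_j=\dim x_j$ for all $j$. So, by the Leibniz rule, the product maps $\tN^*_{\ov p}\otimes\tN^*_{\ov q}$ to $\tN^*_{\ov r}$ for finite perversities with $\ov p+\ov q\le\ov r$. On an open subset of the regular part, $\tN^*_{\ov p}$ is the algebra of singular cochains.

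\section{The Koszul presentation. Theorem \ref{thm:koszul}.}

In this section we remove the blow-up from the definition of $\tN^*_{\ov p}(X)$.

Let $K$ be the exterior algebra over $\Z$ on generators $\xi_0,\dots,\xi_{n-1}$ of degree $-1$. Its differential is left multiplication by $\xi=\xi_0+\dots+\xi_{n-1}$. The complex $\gC_*(X)\otimes K$ has a basis of \emph{generators} $\sigma\otimes\xi_J$, of degree $\dim\sigma-|J|$, where $\sigma$ is regular, $J\subset\{0,\dots,n-1\}$ and $\xi_J=\prod_{i\in J}\xi_i$. Its differential is
$$\partial(\sigma\otimes\xi_J)=\gd\sigma\otimes\xi_J+(-1)^{\dim\sigma}\sigma\otimes\xi\,\xi_J.$$

\begin{definition}
Let $c_i(\sigma)$ be the number of vertices of weight $>i$ of a filtered simplex $\sigma$. For $i<n$, set
$$a_i(\sigma)=\begin{cases}
c_i(\sigma)-\ov p(S)-2&\text{if $\sigma$ meets a stratum $S$ of weight $i$,}\\
+\infty&\text{otherwise.}
\end{cases}$$
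The generator $\sigma\otimes\xi_J$ is \emph{negligible at $i$} if $i\in J$ and $a_i(\sigma)\ge|J_{>i}|$, where $J_{>i}=\{j\in J\mid j>i\}$. It is \emph{negligible} if this holds for some $i$.
\end{definition}

\begin{theorem}\label{thm:koszul}
For any perverse space, $\tN^*_{\ov p}(X;R)$ is naturally isomorphic to the complex of linear forms $\omega\colon\gC_*(X)\otimes K\to R$ such that $\omega$ and $\omega\partial$ vanish on the negligible generators.
\end{theorem}

\begin{proof}
Call $\sigma\otimes\xi_J$ \emph{void} if $\sigma$ misses some weight $i\in J$. The void generators are negligible, and they span a subcomplex.

Fix a regular simplex $\sigma\colon\Delta\to X$. Let $A_i$ be the augmented chain complex of $\Delta_i$, graded by the number $\#F$ of vertices of a face $F$. Let $K_i=\Z\oplus\Z\xi_i$, with $\partial 1=\xi_i$. In $N_*(\tc\Delta_i)$ we have $\partial(\tc F)=\tc(\partial F)+(-1)^{\#F}F$ for $F\neq\emptyset$, where $\partial F$ is taken in $A_i$. Hence $\tc F\mapsto F\otimes 1$ and $F\mapsto F\otimes\xi_i$ define an isomorphism of complexes
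$$N_*(\tc\Delta_i)\cong(A_i\otimes K_i)/\Z(\emptyset\otimes\xi_i).$$
Take the tensor product of these isomorphisms with $N_*(\Delta_n)$, and move the $K_i$ to the right by the symmetry of the tensor product. We have $K_0\otimes\dots\otimes K_{n-1}=K$. Moreover, the join identifies $A_0\otimes\dots\otimes A_{n-1}\otimes N_*(\Delta_n)$ with the complex of regular faces of $\Delta$, with differential $\gd$. Thus $\tN_*(\Delta)$ is the tensor product of that complex with $K$, modulo void generators. A cell $x$ corresponds to $\pm F\otimes\xi_J$, where $F=F_0*\dots*F_n$ and $J$ is the set of indices at which $x$ is flat.

This identification commutes with inclusions of faces. A blown-up cochain is therefore the same thing as a linear form on $\gC_*(X)\otimes K$ that vanishes on void generators. Finally, for $i\in J$,
$$\dim x_{i+1}+\dots+\dim x_n=c_i(\sigma|_F)-1-|J_{>i}|,$$
so that \eqref{eq:forbidden} is equivalent to $a_i(\sigma|_F)\ge|J_{>i}|$.
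\end{proof}

We identify the two complexes from now on.

\begin{definition}
Let $X$ and $Y$ be perverse spaces of formal dimension $n$. A linear map $f\colon\gC_*(X)\to\gC_{*+r}(Y)$ is \emph{monotone} if each $f\sigma$ is a combination of simplices $\tau$ with $a_i(\tau)\ge a_i(\sigma)$ for all $i<n$. It is \emph{admissible} if both $f$ and $[\gd,f]=\gd f-(-1)^rf\gd$ are monotone.
\end{definition}

\begin{lemma}\label{lem:act}
If $f$ is admissible, then $f^*\omega=\omega\circ(f\otimes\id)$ defines a map $\tN^*_{\ov p}(Y)\to\tN^{*-r}_{\ov p}(X)$. Monotone chain maps induce chain maps, and a monotone homotopy between two of them induces a homotopy.
\end{lemma}

\begin{proof}
If $g$ is monotone, $g\otimes\id$ preserves the span of the negligible generators. Apply this to $f$ and to $[\gd,f]$, and use $[\partial,f\otimes\id]=[\gd,f]\otimes\id$.
\end{proof}

\begin{example}[First face]\label{ex:face}
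The operator $d_0$, which deletes the first vertex $e_0$ (and kills $0$-simplices), is monotone. Indeed, if $d_0\sigma$ meets the weight $i$, then $e_0$ has weight $\le i$, and so $c_i(d_0\sigma)=c_i(\sigma)$.
\end{example}

\begin{example}[Functions]\label{ex:function}
Any function $g\colon X\to\Z$, continuous or not, gives an operator $\sigma\mapsto g(\sigma(e_0))\,\sigma$. It is admissible, because its commutator with $\gd$ sends $\sigma$ to $\bigl(g(\sigma(e_0))-g(\sigma(e_1))\bigr)d_0\sigma$.
\end{example}

\begin{example}[Homotopies]\label{ex:prism}
A continuous map that preserves the weight and the perversity at each point induces a monotone chain map. For a homotopy through such maps, the usual prism operator is monotone: the $k$-th simplex of the prism on $\sigma$ is filtered, and has the vertex weights of $\sigma$ with the $k$-th one repeated. So $\IH^*_{\ov p}$ is invariant under these homotopies.
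\end{example}

\section{Small simplices. Theorem \ref{thm:small}.}

Let $\cU$ be an open cover of a perverse space $X$. A simplex is \emph{small} if its image lies in a member of $\cU$. The small regular simplices span a subcomplex $\gC^{\cU}_*(X)$. Using it in place of $\gC_*(X)$ in Theorem~\ref{thm:koszul} defines $\tN^{*,\cU}_{\ov p}(X)$.

\begin{theorem}\label{thm:small}
There are a monotone chain map $\rho\colon\gC_*(X)\to\gC^{\cU}_*(X)$, equal to the identity on $\gC^{\cU}_*(X)$, and a monotone operator $T$ with $\gd T+T\gd=\id-\rho$. Consequently, the restriction $\tN^*_{\ov p}(X)\to\tN^{*,\cU}_{\ov p}(X)$ is a homotopy equivalence.
\end{theorem}

We use acyclic models. Passing to a face can lower $c_i$ by one, and the next lemma wins this unit back. Fix a filtered simplex $\sigma\colon\Delta\to X$, regular or not, and pull the filtration and the cover back to $\Delta$. Say that a singular chain of $\Delta$ has \emph{defect $\le r$} if each of its simplices $\tau$ is filtered and satisfies $c_i(\tau)\ge c_i(\sigma)-r$ for every weight $i$ met by $\tau$.

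\begin{lemma}\label{lem:fill}
A reduced cycle $z$ of $\Delta$ of defect $\le1$ bounds a chain of defect $\le0$. This chain can be chosen small if $z$ is small.
\end{lemma}

\begin{proof}
All interior points of $\Delta$ have the same weight $w$, the largest one met by $\sigma$. Since $c_i(\sigma)=0$ for $i\ge w$, only the weights $i<w$ matter. In particular, any chain of the interior has defect $\le0$.

Let $b$ be the barycenter, and let $P$ be the prism operator of the homotopy $h_t(x)=(1-t)x+tb$, $0\le t\le\epsilon$. If a simplex $\tau$ of $z$ has vertices $v_0,\dots,v_q$, the $k$-th simplex of $P\tau$ has vertices $v_0,\dots,v_k,h_\epsilon v_k,\dots,h_\epsilon v_q$. It agrees with $\tau$ on the face spanned by the first $k+1$ vertices, and maps all other points to the interior of $\Delta$. So it is filtered, any weight $i<w$ that it meets is met by $\tau$, and its $c_i$ is at least $c_i(\tau)+1$. Thus $Pz$ has defect $\le0$.

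Now $h_{\epsilon*}z=z+\partial Pz$ is a reduced cycle of the interior, which is convex. So it equals $\partial y$ for a chain $y$ of the interior, and $z=\partial(y-Pz)$. If $z$ is small, then $Pz$ and $h_{\epsilon*}z$ are small for $\epsilon$ close to $0$, by compactness. We can then take $y$ small, since small singular chains compute singular homology \cite[Proposition 2.21]{Ha}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $\iota$ be the identity simplex of $\Delta$, and $\delta_k$ the face inclusions. By induction on $\dim\sigma$, we choose for each filtered simplex $\sigma$ two chains $r_\sigma$ and $t_\sigma$ of $\Delta$, of defect $\le0$, such that $r_\sigma$ is small and
$$\partial r_\sigma=\sum_k(-1)^k\delta_{k*}r_{d_k\sigma},\qquad
\partial t_\sigma=\iota-r_\sigma-\sum_k(-1)^k\delta_{k*}t_{d_k\sigma}.$$
If $\sigma$ is small, for instance a vertex, take $r_\sigma=\iota$ and $t_\sigma=0$. Otherwise, the two right-hand sides are, in turn, reduced cycles by the simplicial identities, and the first is small. They have defect $\le1$ because $c_i(d_k\sigma)\ge c_i(\sigma)-1$. So Lemma~\ref{lem:fill} provides $r_\sigma$ and then $t_\sigma$.

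Set $\rho\sigma=\sigma_*r_\sigma$ and $T\sigma=\sigma_*t_\sigma$. These chains lie in the image of $\sigma$. Hence $\rho$ and $T$ pass to the quotient $\gC_*(X)$, and the bound on the defect makes them monotone. The last assertion follows as in Lemma~\ref{lem:act}, with $\rho^*$ as homotopy inverse.
\end{proof}

\section{Cohomology of a chart. Theorem \ref{thm:cone}.}\label{sec:cone}

Let $L$ be a compact filtered space, and let $V=\R^s\times\rc L$ be filtered as a chart and carry any perversity $\ov p$. Put $S=\R^s\times\{\tv\}$ and $p=\ov p(S)$.

\begin{theorem}\label{thm:cone}
The restriction $\IH^m_{\ov p}(V)\to\IH^m_{\ov p}(V\setminus S)$ is bijective for $m\le p$, and $\IH^m_{\ov p}(V)=0$ for $m>p$.
\end{theorem}

\begin{proof}
Since $s$ is the least weight, a filtered simplex meets $S$ exactly when its first vertex lies in $S$.

$\bullet$ \emph{The restriction is onto on cochains.} Extend $\omega\in\tN^*_{\ov p}(V\setminus S)$ by zero on the simplices that meet $S$. If $\sigma\otimes\xi_J$ is negligible and $\sigma$ meets $S$, the only term of its boundary that can miss $S$ is $d_0\sigma\otimes\xi_J$. This term is negligible by Example~\ref{ex:face}. So the extension lies in $\tN^*_{\ov p}(V)$.

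$\bullet$ \emph{Its kernel has no cohomology in degrees $m\le p+1$.} Let $\lambda$ be the graded derivation of $K$ with $\lambda\xi_s=1$ and $\lambda\xi_i=0$ for $i\ne s$. The operator $H(\sigma\otimes\xi_J)=(-1)^{\dim\sigma}\sigma\otimes\lambda\xi_J$ satisfies $\partial H+H\partial=\id$. For a cocycle $\omega$ of degree $m$ in the kernel, the form $\eta=\omega H$ vanishes on the simplices that miss $S$, and $\eta\partial=\omega$. We must check that $\eta$ vanishes on negligible generators.

Suppose $\eta(\sigma\otimes\xi_J)\ne0$. Then $\sigma$ meets $S$, we have $s\in J$, and $\sigma\otimes\xi_{J\setminus\{s\}}$ is not negligible. This forces $s=\min J$, and shows that $\sigma\otimes\xi_J$ is not negligible at any $i>s$. It is not negligible at $s$ either, because
$$c_s(\sigma)\le\dim\sigma=m-1+|J|\le p+1+|J_{>s}|.$$
The first assertion now follows from the long exact sequence.

$\bullet$ \emph{Vanishing for $m>p$.} Write $t\cdot(u,[y,r])=(tu,[y,tr])$. Let $\kappa\sigma$ be the cone on $\sigma$ with a new first vertex $e$, given by $\kappa\sigma((1-t)e+tx)=t\cdot\sigma(x)$. The image of $e$ is singular, so $\gd\kappa+\kappa\gd=\id$ on $\gC_*(V)$. We have $a_i(\kappa\sigma)=a_i(\sigma)$, with a single exception:
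\begin{equation}\label{eq:kappa}
a_s(\kappa\sigma)=\dim\sigma-p-1\quad\text{if $\sigma$ misses $S$.}
\end{equation}
If $\sigma\otimes\xi_J$ has degree $m-1\ge p$ and $s\in J$, then $\dim\sigma-p-1\ge|J|-1\ge|J_{>s}|$. So $\kappa\otimes\id$ sends the negligible generators of degree $m-1$ to negligible ones. For a cocycle $\omega$ of degree $m$, the form $\eta=\omega\circ(\kappa\otimes\id)$ therefore lies in $\tN^{m-1}_{\ov p}(V)$, and $\eta\partial=\omega$.
\end{proof}

\part{Topological invariance. Comparison}

In this part, $X$ is a paracompact CS set of dimension $n$. We work in the derived category of sheaves of $R$-modules \cite{KS,Spal}. A complex is \emph{in degrees $\ge e$} (or $\le e$) if its cohomology sheaves vanish in the other degrees. For a locally closed subset $Y$, with inclusion $i_Y$, the functor $i_Y^!$ is the derived functor of sections supported in $Y$, restricted to $Y$.

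\section{The sheaf of blown-up cochains.}\label{sec:sheaf}

Let $\ov p$ be a perversity on $X$, and let $\bN_{\ov p}$ be the complex of sheaves associated with $U\mapsto\tN^*_{\ov p}(U)$. On the regular part it is the sheaf of singular cochains, a resolution of $R$.

\begin{proposition}\label{prop:hyper}
For each open subset $U$, the natural map $\IH^*_{\ov p}(U)\to\HH^*(U;\bN_{\ov p})$ is an isomorphism.
\end{proposition}

\begin{proof}
By Example~\ref{ex:function}, each $\bN^m_{\ov p}$ is a module over the flabby sheaf of all $\Z$-valued functions. On the paracompact space $U$ it is therefore soft, hence acyclic \cite[II.3.7 and II.4.4]{Go}. By Theorem~\ref{thm:small}, it remains to see that the map
\begin{equation}\label{eq:colim}
\varinjlim_{\cW}\tN^{*,\cW}_{\ov p}(U)\longrightarrow\Gamma(U;\bN_{\ov p})
\end{equation}
is bijective, where $\cW$ runs over the open covers of $U$. It is injective, because a cochain whose germs are zero vanishes on a finer cover.

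For surjectivity, represent a section by cochains $\omega_\alpha$ on a locally finite cover $(U_\alpha)$, and choose an open cover $(V_\alpha)$ with $\ov{V_\alpha}\subset U_\alpha$. Each $x$ has an open neighborhood $W_x$, contained in some $V_\alpha$, with the following property: for all $\alpha$ such that $V_\alpha$ meets $W_x$, we have $W_x\subset U_\alpha$, and these $\omega_\alpha$ have a common restriction $\omega_x$ to $W_x$. If $W_x$ meets $W_y\subset V_\alpha$, then $\omega_x$ and $\omega_y$ are both restrictions of $\omega_\alpha$. So the $\omega_x$ agree on overlaps, and define a cochain on the small simplices of the cover $(W_x)$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $S$ be a singular stratum. Then $i_S^*\bN_{\ov p}$ is in degrees $\le\ov p(S)$. The complex $i_S^!\bN_{\ov p}$ is in degrees $\ge\ov p(S)+2$, and its cohomology sheaves are locally constant.
\end{proposition}

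\begin{proof}
The cohomology stalks of these two complexes are the direct limits, over charts $V$, of $\IH^m_{\ov p}(V)$ and of the groups $\HH^m_{S}(V;\bN_{\ov p})$ in the exact sequence
$$\IH^{m-1}_{\ov p}(V)\to\IH^{m-1}_{\ov p}(V\setminus S)\to\HH^m_{S}(V;\bN_{\ov p})\to\IH^m_{\ov p}(V)\to\IH^m_{\ov p}(V\setminus S).$$
Both bounds thus follow from Theorem~\ref{thm:cone}. The inclusion of $B\times\rc_\epsilon L$ in a chart $\R^s\times\rc L$ is a homotopy equivalence in the sense of Example~\ref{ex:prism}, and remains one after removing $S$. By the five lemma it induces an isomorphism on $\HH^m_S$. So the cohomology sheaves of $i_S^!\bN_{\ov p}$ are constant on $\R^s\times\{\tv\}$.
\end{proof}

\section{Independence of the stratification. Theorem \ref{thm:main}.}

We now prove the main result. Recall that the identity $\nu\colon X\to X'$ between two CS structures on one space is a \emph{stratified map} if each stratum of $X$ lies in a stratum of $X'$ of no larger codimension. The induced map $\nu^*$ is described before Lemma~\ref{lem:nu}.

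\begin{theorem}\label{thm:main}
Let $X$ and $X'$ be paracompact CS sets with no codimension one strata and with the same underlying space, and let $R$ be a commutative ring. For each GM-perversity $\ov p$ there is a canonical isomorphism
$$\Phi_{\ov p}\colon\IH^*_{\ov p}(X';R)\xrightarrow{\ \cong\ }\IH^*_{\ov p}(X;R),$$
with the following properties.
\begin{enumerate}[\rm (i)]
\item For GM-perversities with $\ov p+\ov q\le\ov r$, we have $\Phi_{\ov r}(\alpha\cup\beta)=\Phi_{\ov p}(\alpha)\cup\Phi_{\ov q}(\beta)$.
\item If the identity $\nu\colon X\to X'$ is a stratified map, then $\Phi_{\ov p}=\nu^*$. In particular, the intrinsic aggregation $X\to X^*$ induces an isomorphism.
\end{enumerate}
\end{theorem}

The case of two homeomorphic CS sets follows by transporting one of the filtrations.

The regular parts of $X$ and $X'$ are open and dense. So they meet, and $X$ and $X'$ have the same dimension $n$ by invariance of domain. We write $\Omega$ for the intersection of the regular parts, and $\bN'_{\ov p}$ for the sheaf of $X'$. The first lemma concerns $X$ alone. It is the place where the growth condition on $\ov p$ is used.

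\begin{lemma}\label{lem:depth}
Let $Y$ be a locally closed subset of $X$ which is a topological manifold of dimension $n-k$, with $k\ge2$, placed in any way with respect to the strata. Then $i_Y^!\bN_{\ov p}$ is in degrees $\ge\ov p(k)+2$.
\end{lemma}

\begin{proof}
Let $E$ be a bounded below complex, $i$ a closed inclusion and $j$ the complementary open one. The triangle $i_*i^!E\to E\to Rj_*j^!E$ shows that $E$ is in degrees $\ge e$ as soon as $i^!E$ and $j^!E$ are. Filtering $Y$ by the closed subsets $Y\cap X_s$, we are reduced to proving the bound for $i_Z^!\bN_{\ov p}$, where $Z=Y\cap X^{(s)}$. Put $\ell=n-s$, and let $u\colon Z\to X^{(s)}$ be the inclusion.

Each point of $Z$ has arbitrarily small open balls $B\subset X^{(s)}$ around it in which $Z\cap B$ is closed. Alexander duality, valid for any closed subset of an oriented manifold \cite[Theorem 6.9.10]{Sp}, gives
$$H_m(B,B\setminus Z;\Z)\cong H_c^{s-m}(Z\cap B;\Z).$$
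The right-hand side is the compactly supported cohomology of a sheaf on $Y$, because $Z\cap B$ is locally closed in $Y$. So it vanishes when $s-m>\dim Y$ \cite[Section 3.2]{KS}, that is, when $m<k-\ell$. By universal coefficients, $H^m(B,B\setminus Z;G)=0$ for $m<k-\ell$ and any module $G$. Hence $u^!$ sends a locally constant sheaf to a complex in degrees $\ge\max(0,k-\ell)$.

Now $i_Z^!\bN_{\ov p}=u^!E$ with $E=i^!_{X^{(s)}}\bN_{\ov p}$. If $\ell=0$, then $E\simeq R$. Otherwise $\ell\ge2$, and by Proposition~\ref{prop:local} the cohomology sheaves of $E$ are locally constant and in degrees $\ge\ov p(\ell)+2$. By the spectral sequence $R^mu^!\mathcal H^{m'}(E)\Rightarrow\mathcal H^{m+m'}(u^!E)$, the complex $u^!E$ is in degrees at least
$$\begin{cases}
k&\text{if }\ell=0,\\
\ov p(\ell)+2+k-\ell&\text{if }2\le\ell\le k,\\
\ov p(\ell)+2&\text{if }\ell>k.
\end{cases}$$
For a GM-perversity, each of these numbers is at least $\ov p(k)+2$.
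\end{proof}

Let $k(x)$ be the larger of the codimensions of a point $x$ in $X$ and in $X'$. Call a complex $A$ \emph{$\ov p$-bounded} if $H^m(A_x)=0$ for all $x$ and all $m>\ov p(k(x))$. As $\ov p$ is non-decreasing, Proposition~\ref{prop:local} shows that $\bN_{\ov p}$ and $\bN'_{\ov p}$ are $\ov p$-bounded.

\begin{lemma}\label{lem:extend}
Let $A$ be $\ov p$-bounded, and let $E$ be $\bN_{\ov p}$ or $\bN'_{\ov p}$. In the derived category, every morphism $A|_\Omega\to E|_\Omega$ extends uniquely to a morphism $A\to E$.
\end{lemma}

\begin{proof}
The complement of $\Omega$ is filtered by the closed subsets
$$\emptyset\subset X_0\subset X_0\cup X_0'\subset X_1\cup X_0'\subset X_1\cup X_1'\subset\dots\subset X_{n-2}\cup X'_{n-2}.$$
Each successive difference $Y$ is $X^{(d)}\setminus X'_{d-1}$ or $X'^{(d)}\setminus X_d$, for some $d\le n-2$. So it is empty or a $d$-manifold, on which $k(x)$ equals $k=n-d$. Add these differences to $\Omega$ one at a time, starting with the last. At each step $Y$ is closed in an open set $O$, and the triangle used in Lemma~\ref{lem:depth} gives an exact sequence
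$$\Hom(i_Y^*A,i_Y^!E)\to\Hom_O(A,E)\to\Hom_{O\setminus Y}(A,E)\to\Hom(i_Y^*A,i_Y^!E[1]).$$
Here $i_Y^*A$ is in degrees $\le\ov p(k)$. By Lemma~\ref{lem:depth}, applied to $X$ or to $X'$, the complex $i_Y^!E$ is in degrees $\ge\ov p(k)+2$. So the two outer groups vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except {\rm(ii)}]
On $\Omega$, both $\bN'_{\ov p}$ and $\bN_{\ov p}$ are the sheaf of singular cochains. By Lemma~\ref{lem:extend}, the identity extends uniquely to a morphism $\Phi_{\ov p}\colon\bN'_{\ov p}\to\bN_{\ov p}$, and also to a morphism in the other direction. By uniqueness, the two composites are identities. Taking hypercohomology and using Proposition~\ref{prop:hyper}, we get the isomorphism of the statement.

For (i), the complex $A=\bN'_{\ov p}\otimes^{\mathbf L}\bN'_{\ov q}$ is $\ov r$-bounded, by right exactness of the tensor product. The two morphisms $\Phi_{\ov r}\circ\cup$ and $\cup\circ(\Phi_{\ov p}\otimes^{\mathbf L}\Phi_{\ov q})$ from $A$ to $\bN_{\ov r}$ both restrict to the singular cup product on $\Omega$. So they are equal. View $\alpha$ and $\beta$ as morphisms from the constant sheaf $R$ to shifts of $\bN'_{\ov p}$ and $\bN'_{\ov q}$. Composing with $\alpha\otimes^{\mathbf L}\beta$ gives (i).
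\end{proof}

For (ii) we recall the map $\nu^*$ of \cite[Sections 7 and 8]{CST}, and check that it is well defined. Assume that $\nu$ is stratified, and let $\sigma$ be a regular simplex of $X$. If $\Delta_i\ne\emptyset$, the stratum of weight $i$ met by $\sigma$ has a weight $\phi(i)\ge i$ in $X'$. The function $\phi$ is non-decreasing, because the $X'_j$ are closed. So $\nu\sigma$ is a regular simplex of $X'$. Its decomposition is obtained by joining the non-empty $\Delta_i$ in consecutive \emph{groups}, the fibers of $\phi$. Empty factors contribute $N_*(\tc\emptyset)=\Z$ and can be ignored.

For ordered simplices $E$ and $G$, the \emph{amalgamation} $\theta\colon N_*(\tc E)\otimes N_*(G)\to N_*(E*G)$ is given by
$$\theta(\tc F\otimes H)=F*H,\qquad
\theta(F\otimes H)=\begin{cases}F&\text{if }\dim H=0,\\0&\text{otherwise.}\end{cases}$$
Since $E*\tc E'=\tc(E*E')$, it merges any two adjacent factors of $\tN_*(\Delta)$. Merging each group, in any order, gives a map $\theta_\sigma$ from the chains of the blow-up of $\sigma$ to those of the blow-up of $\nu\sigma$. Explicitly, for a cell $x$ and a group running from $a$ to $b$, let $j$ be the first index of the group at which $x$ is flat, or $j=b$ if there is none. Then
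\begin{equation}\label{eq:theta}
x_a\otimes\dots\otimes x_b\longmapsto
\begin{cases}F_a*\dots*F_{j-1}*x_j&\text{if $x_{j+1},\dots,x_b$ are vertices,}\\0&\text{otherwise.}\end{cases}
\end{equation}
This formula commutes with inclusions of faces, so $(\nu^*\omega)_\sigma=\omega_{\nu\sigma}\circ\theta_\sigma$ defines a blown-up cochain of $X$.

\begin{lemma}\label{lem:nu}
The map $\nu^*$ commutes with differentials, cup products and restrictions to open subsets, and it is the identity on the regular part of $X$. It sends $\tN^*_{\ov p}(X')$ to $\tN^*_{\ov p}(X)$ for any non-negative, non-decreasing function $\ov p$ of the codimension.
\end{lemma}

\begin{proof}
The map $\theta$ is the Eilenberg--Zilber shuffle map, followed by the map of normalized chains induced by the order-preserving map $\tc E\times G\to E*G$, $(e,g)\mapsto e$, $(\tv,g)\mapsto g$. Indeed, all shuffles but at most one become degenerate. Both maps are morphisms of differential coalgebras (see \cite[Section 17]{EM} for the shuffle map). So $\nu^*$ commutes with $\delta$ and $\cup$. The assertions on open subsets and on the regular part are clear.

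It remains to see that $\theta_\sigma$ sends a forbidden cell $x$ to a forbidden cell or to zero. Let $x$ be flat at $i$, with $v=\dim x_{i+1}+\dots+\dim x_n>\ov p(n-i)\ge0$, and suppose $\theta_\sigma x\neq0$. By \eqref{eq:theta}, the factors that follow $x_i$ in its group are vertices. So $v$ is the total dimension of the later groups. As $v>0$, we get $\phi(i)<n$. The cell $\theta_\sigma x$ is then flat at $\phi(i)$, and its later factors have total dimension $v>\ov p(n-i)\ge\ov p(n-\phi(i))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(ii)}]
By Lemma~\ref{lem:nu}, the map $\nu^*$ defines a morphism $\bN'_{\ov p}\to\bN_{\ov p}$ which is the identity on $\Omega$. It equals $\Phi_{\ov p}$ by Lemma~\ref{lem:extend}.

Finally, call two points equivalent if they have homeomorphic pointed neighborhoods. By definition, $X^*_i$ is the union of the classes that contain only strata of dimension $\le i$. King showed that $X^*$ is a CS set and that $X\to X^*$ is stratified; see \cite[Section 1]{Ki} or \cite[Section 2.10]{F1}. As $X$ has no stratum of dimension $n-1$, the definition gives $X^*_{n-1}=X^*_{n-2}$. So we may take $X'=X^*$.
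\end{proof}

\section{Comparison with tame intersection cohomology. Theorem \ref{thm:tame}.}

This last section is not used above. In it, $\ov p$ is any perversity on the paracompact CS set $X$, codimension one strata are allowed, and $D\ov p(S)=\codim S-2-\ov p(S)$.

A regular simplex $\sigma$ is \emph{$D\ov p$-allowable} if $\dim\sigma^{-1}(X_i)\le\dim\sigma-\codim S+D\ov p(S)$ whenever it meets a singular stratum $S$ of weight $i$. In our notation, this means that $a_i(\sigma)\ge0$ for all $i<n$. The chains $z\in\gC_*(X)\otimes R$ such that $z$ and $\gd z$ are combinations of such simplices form the \emph{tame intersection complex} $\gC^{D\ov p}_*(X;R)$, with homology $\gH^{D\ov p}_*$. Its $R$-dual is $\gC^*_{D\ov p}(X;R)$, with cohomology $\gH^*_{D\ov p}$. Admissible operators preserve tame intersection chains, since $\gd fz=[\gd,f]z\pm f\gd z$.

If $\sigma$ is $D\ov p$-allowable, all the generators $\sigma\otimes\xi_i$ are negligible. Therefore $\chi(\omega)(z)=\omega(z\otimes1)$ defines a chain map
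$$\chi\colon\tN^*_{\ov p}(X;R)\to\gC^*_{D\ov p}(X;R).$$
It evaluates $\omega_\sigma$ on the top cell of $\tDelta$, as in \cite[Section 13]{CST}.

\begin{theorem}\label{thm:tame}
Let $R$ be a Dedekind ring. Suppose that each point of a singular stratum $S$ with $\ov p(S)$ finite has a link $L$ with $\Ext_R\bigl(\gH^{D\ov p}_{\ov p(S)}(L;R),R\bigr)=0$. Then $\chi$ induces an isomorphism $\IH^*_{\ov p}(X;R)\cong\gH^*_{D\ov p}(X;R)$.
\end{theorem}

The hypothesis holds in the two cases treated in \cite{CST}. This is clear if $R$ is a field. In the other case the links are compact pseudomanifolds, and the modules $\gH^{D\ov p}_{\ov p(S)}(L;R)$ are assumed torsion free. The tame intersection homology of a compact pseudomanifold over a Noetherian ring is finitely generated; see \cite[Sections 5.7 and 6.3]{F1}, and \cite[Theorem B]{CSTH} for the use of filtered simplices. So these modules are projective.

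\begin{proof}
$\bullet$ \emph{Proposition~\ref{prop:hyper} holds for the presheaf $\gC^*_{D\ov p}$.} The operators of Example~\ref{ex:function} and Theorem~\ref{thm:small} act on tame intersection chains. So only the bijectivity of \eqref{eq:colim} needs a new argument, where the $\cW$-term is now the dual of the complex of $\cW$-small tame intersection chains.

Given $\cW$, choose an open cover $\cV$ such that, for each $x$, the members of $\cV$ containing $x$ all lie in one $W(x)\in\cW$ \cite[Section 20]{Wi}. Let $1_x$ be the operator of Example~\ref{ex:function} for the characteristic function of $\{x\}$. A $\cV$-small tame intersection chain $z$ is the finite sum of the $1_xz$, and $1_xz$ is a tame intersection chain of $W(x)$. So a form that vanishes on each $W\in\cW$ vanishes on $z$, which gives injectivity. For surjectivity, the proof of Proposition~\ref{prop:hyper} represents a section by forms $\omega_W$, $W\in\cW$, that agree on overlaps. They are glued by $z\mapsto\sum_x\omega_{W(x)}(1_xz)$.

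$\bullet$ \emph{Theorem~\ref{thm:cone} holds for $\gH^*_{D\ov p}$}, on the charts given by the hypothesis. We keep the notation of Section~\ref{sec:cone}. An allowable simplex that meets $S$ has dimension $\ge p+2$. So the tame complexes of $V$ and $V\setminus S$ agree in degrees $\le p+1$, and their homology and cohomology agree in degrees $\le p$. In particular, for finite $p$, Example~\ref{ex:prism} gives $\gH^{D\ov p}_p(V)\cong\gH^{D\ov p}_p(L)$. By \eqref{eq:kappa}, a tame cycle $z$ of degree $\ge p+1$ bounds the tame chain $\kappa z$. Since $R$ is Dedekind, the tame chain modules are projective and universal coefficients apply. With the hypothesis on $\Ext$, they give $\gH^m_{D\ov p}(V)=0$ for $m>p$.

$\bullet$ \emph{Conclusion.} We show by descending induction on $s$ that $\chi$ induces a quasi-isomorphism of sheaves over $X\setminus X_s$. For $s=n-1$ it is the identity. Assume the claim for $s$, and let $V$ run over a basis of charts at a point of weight $s$. By Proposition~\ref{prop:hyper} and the first step, $\chi$ is an isomorphism on the cohomology of $V\setminus S$. By Theorem~\ref{thm:cone} and the second step, it is one on the cohomology of $V$. Passing to stalks gives the claim for $s-1$. For $s=-1$, taking hypercohomology proves the theorem.
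\end{proof}

\end{document}
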